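\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sQ}{\mathscr{Q}}
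\newcommand{\tr}{\mathsf{t}}

\begin{document}
\title[Refined topological recursion via the Virasoro relation]
{Refined Topological Recursion via the Virasoro Relation\\
--- a short existence proof in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osuga proved that the refined topological recursion solves the hyperelliptic
refined loop equations on curves of genus zero, and conjectured that it does so
in every genus. We give a simpler proof, which does not depend on the genus and
hence also proves the conjecture. The symmetry of the multidifferentials is
deduced from the Virasoro commutation relation and Fubini's theorem, without
using the recursion formula. We also show that two conditions at the
ramification points, left tacit in the original statement, are necessary and
sufficient for existence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

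\section{Introduction}

This paper has two aims. The first is to simplify the proof of the main theorem
of \cite{Osu23}, which says that the refined loop equations on a genus-zero
curve of degree two have a unique solution, constructed by the refined
topological recursion. The second is to remove the restriction on the genus. One
argument achieves both.

The \emph{refined topological recursion} is a one-parameter deformation of the
recursion of \cite{EO07}. It goes back to the work of Chekhov and Eynard on
$\beta$-ensembles \cite{CE06}. It was formulated geometrically by Kidwai and
Osuga for a class of rational curves \cite{KO22}, and by Osuga for all
hyperelliptic curves \cite{Osu23}. The recursion singles out one variable, so
the main problem is to show that its output $\omega_{g,n}$ is symmetric. This is
harder than in the unrefined case because $\omega_{g,n}$ has moving poles, on
the anti-diagonals $p_i=\sigma(p_j)$.

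The only general proofs known to us are those of \cite{KO22,Osu23}, on which
later work such as \cite{CDO24,CGGO26} relies. They substitute the recursion
into itself, symmetrise the resulting seventeen-term integrand, exchange two
contours and evaluate the correction by repeated integration by parts. The
bidifferential $\omega_{\frac12,2}$ needs its own proof, and the residues of
$\omega_{g,1}$ are controlled by proving the dilaton equation inside the same
induction. The exchange of contours is what confines the method to genus zero
\cite[Section A.1.1]{Osu23}. In genus one, Cheng, Haghighat and Senghaas
\cite{CHS26} have recently derived variational formulae from the loop equations
of two particular $\beta$-ensembles, and they too have to exchange integrals
across the anti-diagonal.

Section \ref{sec:def} recalls the definitions and shows that any solution obeys
the recursion. Section \ref{sec:ex} proves existence. Section \ref{sec:top}
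recovers the quantum curve of \cite{Osu23}, and Appendix \ref{sec:sharp} shows
that our hypotheses cannot be weakened. We use only classical facts about
compact Riemann surfaces.

\subsection{Summary of Results}

Given the refinement parameter $\sQ\in\bC$, we call a refined spectral curve
\emph{admissible} if at every ramification point $r$:
\begin{description}
\item[R1] $\omega_{0,1}$ has at most a double zero;
\item[R2] if $\sQ\neq0$ and $x(r)=\infty$, then $\omega_{0,1}$ does not vanish.
\end{description}

\begin{thm}\label{thm:main}
Let $\cS_{\bm\mu,\bm\kappa}$ be a hyperelliptic refined spectral curve of any
genus.
\begin{itemize}
\item[\bf(A)] If it is admissible, the refined loop equations have a unique
solution $(\omega_{g,n})_{2g-2+n>0}$, and the refined topological recursion
constructs it.
\item[\bf(B)] Otherwise they have no solution, already for $2g-2+n=1$.
\end{itemize}
\end{thm}

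Part (A) gives both parts of \cite[Theorem 1.1]{Osu23} as well as
\cite[Conjecture 1.2]{Osu23}. Those statements do not mention admissibility,
although \textbf{R1} is assumed in \cite{KO22} and is used in
\cite[Section A.2]{Osu23}. By part (B) they must be read with this proviso. For
example, they fail for $y^2=x^3$, and for $x^5y^2=1$ when $\sQ\neq0$.

The symmetry is proved in three steps.
\begin{description}
\item[Equation] We put the loop equations in their matrix-model form. They then
determine $\omega_{g,n}$ in its first variable modulo a \emph{fixed} space $K$
of differentials.
\item[Compatibility] The Virasoro relation says that the prescriptions in two
different variables agree modulo $K$.
\item[Symmetry] Fubini's theorem and linear algebra remove the discrepancy. We
compute $\cA$-periods on a system of curves in one variable and on the conjugate
of a parallel system in the other. These never meet the anti-diagonal, whatever
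the genus.
\end{description}
Once all $\omega_{g,n}$ have been constructed, two separate arguments exclude
residues of $\omega_{g,1}$ and poles at ineffective ramification points.

Several ideas are borrowed. That constraints closed under commutators have a
symmetric solution, and the induction which proves it, are due to Kontsevich and
Soibelman \cite[Section 2.4]{KS17}; see also \cite{ABCO17}. Their theorem does
not apply as it stands, because of the moving poles, and Lemma \ref{lem:sym} is
our substitute. The operators $L_p$ below are the classical Virasoro operators
of matrix models \cite{Mak91,CE06}. Lemmas \ref{lem:rec} and \ref{lem:spaces}(i)
rework \cite[Theorem 2.8]{Osu23}. The idea of controlling the residues of
$\omega_{g,1}$ by homogeneity comes from the use of the dilaton equation in
\cite{KO22}, although we do not need that equation.

\subsection{Future Directions}
We do not treat the dilaton equation or the variational formula in positive
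genus. It would also be interesting to know whether Lemma \ref{lem:sym} has an
analogue for covers of higher degree, with a $W$-algebra in place of the
Virasoro algebra.

\section{Definitions}\label{sec:def}

The definitions in this section are those of \cite[Section 2]{Osu23}.

\subsection{Refined Spectral Curve}

Let $\Sigma$ be a compact connected Riemann surface of genus $\tilde g\geq0$,
and let $x:\Sigma\to\bP^1$ have degree two, with involution $\sigma$ and
ramification locus $\cR$. We call a function or a differential \emph{even} or
\emph{odd} according to its sign under $\sigma^*$. Holomorphic differentials are
odd, and an odd differential has even order at each point of $\cR$. Only the odd
part of the second function $y$ enters the theory, so we take $y\neq0$ to be an
odd meromorphic function. A point of $\cR$ is \emph{ineffective} if it is a pole
of $y\,dx$, and the other points form $\cR^*$. Let $\tP$ be the set of zeroes
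and poles of $y\,dx$ outside $\cR$.

\begin{defin}
A \emph{hyperelliptic refined spectral curve} $\cS_{\bm\mu,\bm\kappa}$ is such a
triple $(\Sigma,x,y)$ together with a canonical homology basis $(\cA_i,\cB_i)$,
a splitting $\tP=\tP_+\sqcup\sigma(\tP_+)$, and complex numbers $\kappa_i$
($1\leq i\leq\tilde g$) and $\mu_a$ ($a\in\tP_+$).
\end{defin}

Fix disjoint simple closed curves $\sA_i$ which represent the $\cA_i$ and avoid
$\cR\cup\tP$. Let $u_i$ be the dual holomorphic differentials, and let $B$ be
the fundamental bidifferential with vanishing $\cA$-periods. Writing $x_p=x(p)$,
we have
\[
B(p,\sigma(q))=B(\sigma(p),q),\qquad
B(p,q)+B(p,\sigma(q))=X(p,q):=\frac{dx_p\,dx_q}{(x_p-x_q)^2}.
\]
Put $\eta^p(p_0)=\int_{\sigma(p)}^pB(p_0,\cdot)$, along a path that avoids the
$\sA_i$, and $\nu=\sum_a\mu_a\eta^a+\sum_i\kappa_iu_i$. The differential $\nu$
is odd. The unstable multidifferentials are
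\[
\omega_{0,1}=y\,dx,\qquad \omega_{0,2}(p,q)=-B(p,\sigma(q)),\qquad
\omega_{\frac12,1}=\frac{\sQ}{2}\Big(\nu-\frac{dy}{y}\Big).
\]

\subsection{Refined Loop Equations}

Let $2g,n\in\bZ_{\geq0}$ with $2g-2+n\geq0$, let $J=(p_1,\dots,p_n)$, and write
$\nabla\omega=dx\,d(\omega/dx)$. Set
\begin{align}
\Rec_{g,n+1}(p;J)={}&\sum^*_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}
\omega_{g_1,|J_1|+1}(p,J_1)\,\omega_{g_2,|J_2|+1}(p,J_2)
+\sum_{t\in J}X(p,t)\,\omega_{g,n}(p,J\setminus t)\nonumber\\
&+\omega_{g-1,n+2}(p,p,J)+\sQ\,\nabla_p\,\omega_{g-\frac12,n+1}(p,J),
\label{Rec}
\end{align}
where $*$ excludes $\omega_{0,1}$ and terms of negative genus are zero.

\begin{defin}
Meromorphic multidifferentials $\omega_{g,n+1}$, $2g-2+n\geq0$, solve the
\emph{refined loop equations} if:
\begin{description}
\item[L1] they are symmetric, with poles only along
$p_i\in\cR^*\cup\sigma(\tP_+)$ and $p_i=\sigma(p_j)$, $i\neq j$;
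\item[L2] for generic $J$, $\omega_{g,n+1}(\cdot,J)$ is residue-free and
\emph{normalised}, that is, its $\cA$-periods vanish;
\item[L3] for generic $J$, the following differential in $p$ is odd and
holomorphic on $\cR$:
\[
R_{g,n+1}(p;J)=\omega_{g,n+1}(p,J)+\frac{\Rec_{g,n+1}(p;J)}{2\omega_{0,1}(p)}.
\]
\end{description}
\end{defin}

\subsection{Refined Topological Recursion}

For generic $(p_0,J)$, let $\Res_+$ denote the sum of the residues in $p$ over
$\{p_0\}\cup J\cup\tP_+$. Let $\Res_-$ denote the sum over the conjugate points
and over $\cR$. (These are the integrals over $C_\pm$ in \cite{Osu23}.) The
\emph{refined topological recursion} is
\begin{equation}\label{RTR}
\omega_{g,n+1}(p_0,J)=\big(\Res\nolimits_+-\Res\nolimits_-\big)\,
\frac{\eta^p(p_0)}{4\omega_{0,1}(p)}\,\Rec_{g,n+1}(p;J).
\end{equation}

\begin{lem}\label{lem:rec}
Every solution of the refined loop equations satisfies \eqref{RTR}. In
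particular there is at most one.
\end{lem}
\begin{proof}
Suppress $g,n,J$. The integrand is $\frac12\eta^p(p_0)(R(p)-\omega(p))$. As
$\eta^p$ is odd in $p$, the differential $\eta^p(p_0)R(p)$ is even and
holomorphic on $\cR$, so it contributes nothing. The residues of
$\eta^p(p_0)\omega(p)$ at $p_0$ and $\sigma(p_0)$ are $-\omega(p_0)$ and
$\omega(\sigma(p_0))$. For the other residues, note that
\[
\sum_{a\text{ pole of }\omega}\ \Res_{p=a}\ \omega(p)\int^pB(p_0,\cdot)=\omega(p_0),
\]
since both sides are normalised and have the same principal parts. As
$d_p\eta^p(p_0)=B(p_0,p)-B(\sigma(p_0),p)$, the poles of $\omega$ contribute
$\omega(p_0)-\omega(\sigma(p_0))$, and they all belong to $\Res_-$. Hence
$\Res_\pm\eta^p(p_0)\omega(p)=\mp\omega(p_0)$, which gives \eqref{RTR}.
\end{proof}

\section{Existence}\label{sec:ex}

Throughout this section the curve is admissible.

\subsection{Preparation}\label{sec:prep}

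We first move the poles of $x$ to general position. Choose a generic point
$o\in\Sigma$ and replace $x$ by $\tilde x=1/(x-x_o)$, keeping $\omega_{0,1}$
fixed. This does not change $X$. With $\alpha=d\log(d\tilde x/dx)=-2dx/(x-x_o)$,
it adds $\frac{\sQ}{2}\alpha$ to $\omega_{\frac12,1}$ and $-\alpha$ to $\nabla$.
These two changes cancel in \eqref{Rec}, where for $\Rec_{1,1}$ one uses
$\nabla\alpha=\frac12\alpha^2$. The only remaining effect is
\begin{equation}\label{moebius}
\Rec_{\frac12,2}(p;t)\longmapsto\Rec_{\frac12,2}(p;t)+\tfrac{\sQ}{2}\alpha(p)X(p,t).
\end{equation}
The product $\alpha X$ is even in $p$. At $r\in\cR$ it has order $2$ if $x(r)$
is finite and order $0$ otherwise. By admissibility, \textbf{L3} is unaffected.
So we may assume that the poles of $x$ are $o$ and $\sigma(o)$.

Put
\[
S=\tP_+\cup\{o\},\qquad T=\cR\cup S\cup\sigma(S),\qquad
\Sigma^\circ=\Sigma\setminus T,\qquad \partial=d/dx.
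\]
On $\Sigma^\circ$ the function $x$ is a local coordinate, and $y$ is finite and
non-zero. In the space $M$ of meromorphic differentials on $\Sigma$ consider
\begin{align*}
V&=\{\text{residue-free, normalised, holomorphic on }S\},\\
K&=\{\text{odd, holomorphic outside }S\cup\sigma(S)\},
\end{align*}
and let $H$ be the space of functions $h$ with $h\,dx/y\in K$.

\begin{lem}\label{lem:spaces}
\hfill
\begin{enumerate}
\item[(i)] Let $\lambda\in M$, and choose representatives of the $\cA_i$ which
avoid $T$ and the poles of $\lambda$. Exactly one element $\pi\lambda$ of
$\lambda+K$ is holomorphic on $S$ and has zero integrals over these
representatives. In particular $V\cap K=0$.
\item[(ii)] We have $1\in H$, and
$\dfrac{h(p)-h(q)}{x_p-x_q}\in H\otimes H$ for all $h\in H$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Prescribe the principal parts of $\lambda$ on $S$ and those of
$-\sigma^*\lambda$ on $\sigma(S)$. The residues sum to zero, so there is a
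differential with exactly these singularities. It is odd, because its even part
is holomorphic. It is unique up to holomorphic differentials, which are fixed by
the periods.

(ii) $H$ consists of the rational functions of $x$ with arbitrary poles on
$x(S)\ni\infty$, poles of order at most $m_r=1-\frac12\ord_r\omega_{0,1}$ at
$x_r$ for $r\in\cR$, and no other poles. By \textbf{R1} we have $m_r\geq0$. So
$H$ is spanned by the non-negative powers of $x$ and of $(x-x_a)^{-1}$,
$a\in\tP_+$, and by the $(x-x_r)^{-m}$ with $1\leq m\leq m_r$. For these the
claim is the formula for a finite geometric sum.
\end{proof}

\subsection{The Virasoro relation}

Call a tuple of points of $\Sigma^\circ$ \emph{regular} if no two entries are
conjugate. Entries may coincide. A \emph{family} $F=(F_n)_{n\geq0}$ is a
sequence of symmetric meromorphic functions on the $\Sigma^n$ which are
holomorphic at regular tuples. We write $F(J)=F_{|J|}(J)$, and we regard a
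function on $\Sigma$ as a family concentrated in $n=1$. Families form a
commutative algebra under $(FG)(J)=\sum_{J_1\sqcup J_2=J}F(J_1)G(J_2)$. Those
with finitely many non-zero components form a subalgebra $\cF$.

Define derivations, depending on an auxiliary point $p$, by
\[
(\delta_pF)(J)=F(p,J),\qquad \delta'_p=\partial_p\delta_p,\qquad
(v_pF)(J)=\sum_{t\in J}\partial_t\,\frac{F(p,J\setminus t)-F(J)}{x_p-x_t}.
\]
Their values are holomorphic whenever $(p,J)$ is regular, including at $p=t$.
Put
\[
L_p=\delta_p^2+\sQ\,\delta_p'+v_p .
\]

\begin{lem}\label{lem:vir}
$[L_p,L_q]=(\partial_p-\partial_q)\dfrac{L_p-L_q}{x_p-x_q}$.
\end{lem}
\begin{proof}
By analytic continuation we may take all points in a small disc and identify
them with their $x$-coordinates. Let $\delta_{pq}=(\delta_p-\delta_q)/(p-q)$.
The $\delta$'s commute, and the definitions give
\begin{equation}\label{dv}
[\delta_q,L_p]=[\delta_q,v_p]=\partial_q\delta_{pq}.
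\end{equation}
Hence
\begin{align*}
[L_p,L_q]-[v_p,v_q]
&=2\delta_p\,\partial_p\delta_{pq}-2\delta_q\,\partial_q\delta_{pq}
+\sQ(\partial_p^2-\partial_q^2)\delta_{pq}\\
&=(\partial_p-\partial_q)\frac{\delta_p^2-\delta_q^2+\sQ(\delta'_p-\delta'_q)}{p-q}.
\end{align*}
The operator $v_p$ is a sum of operators acting on one variable each. By
Cauchy's formula it suffices to compute $[v_p,v_q]$ on $e_s(t)=1/(s-t)$. Since
$v_pe_s=(p-s)^{-1}\partial_se_s$,
\[
[v_p,v_q]e_s=\Big(\frac1{(p-s)^2(q-s)}-\frac1{(p-s)(q-s)^2}\Big)\partial_se_s
=(\partial_p-\partial_q)\frac{v_p-v_q}{p-q}\,e_s.\qedhere
\]
\end{proof}

Write $W_{g,n}=\omega_{g,n}/(dx_{p_1}\cdots dx_{p_n})$ for $n\geq1$. Collect
those with $2g-2+n=k$ into $W^{(k)}\in\cF$, and set
\[
W=\sum_{k\geq-1}\hbar^kW^{(k)},\qquad
P_p=L_pW+(\delta_pW)^2=\sum_{k\geq-2}\hbar^kP_p^{(k)},\qquad
\widehat L_p=L_p+2(\delta_pW)\delta_p .
\]
Here $W^{(-1)}=y$ and $W^{(0)}$ are given, and the others are to be found. We
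have
\begin{equation}\label{conj}
L_p(Fe^W)=(\widehat L_pF+P_pF)\,e^W.
\end{equation}
So for \emph{any} choice of the $W^{(k)}$, Lemma \ref{lem:vir} applied to $e^W$
gives
\begin{equation}\label{compat}
\widehat L_pP_q-\widehat L_qP_p=(\partial_p-\partial_q)\frac{P_p-P_q}{x_p-x_q}.
\end{equation}
Comparing with \eqref{Rec}, we find for $k=2g-2+n\geq0$ that
\[
\frac{R_{g,n+1}(p;J)}{\prod_{t\in J}dx_t}=\frac{dx_p}{2y(p)}
\Big(P^{(k)}_p(J)+\sum_{t\in J}\partial_t\frac{W_{g,n}(J)}{x_p-x_t}\Big).
\]
As $dx/y\in K$, condition \textbf{L3} follows if $P_p^{(k)}(J)$, as a function
of $p$, lies in $H$ for all regular $J$. Its pole orders are bounded
independently of $J$, so this is the same as $P^{(k)}\in H\otimes\cF$.

\subsection{Symmetry}

The next lemma is the heart of the proof. We write
$\Lambda^\tr(p,q)=\Lambda(q,p)$. All tensor products are algebraic.

\begin{lem}\label{lem:sym}
Let $T'\supset T$ be a finite $\sigma$-stable set. Let $\Lambda(p,q)$ be a
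meromorphic bidifferential with poles only along $p\in T'$, $q\in T'$ and
$p=\sigma(q)$. Suppose that
\begin{enumerate}
\item[(i)] $\Lambda(p,\cdot)\in V$ for all $p\notin T'$;
\item[(ii)] $\Lambda-\Lambda^\tr\in K\otimes M+M\otimes K$.
\end{enumerate}
Then $\Lambda+\Theta$ is symmetric for some $\Theta\in K\otimes V$.
\end{lem}
\begin{proof}
Enlarge $T'$ so that it contains the poles of the finitely many differentials
occurring in (ii). Let $\Gamma$ be a system of disjoint curves in
$\Sigma\setminus T'$, made of representatives of the $\cA_i$ and a small circle
around each point of $T'$. Let $\Gamma'$ be a parallel copy disjoint from
$\Gamma$. Form two lists of functionals: the integrals over the curves of
$\Gamma$, and the integrals over the curves of $\sigma(\Gamma')$. To both lists
add the coefficients of the principal parts on $S$, written as integrals over
much smaller circles. Since $\sigma$ acts by $-1$ on $H_1(\Sigma,\bZ)$, either
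list cuts out $V$ among the differentials with poles in $T'$.

Let $\ell$ from the first list act on $p$, and $\ell'$ from the second act on
$q$. On the product of their contours $p\neq\sigma(q)$, so Fubini's theorem
applies. Moreover, neither $\sigma(p)$ nor $\sigma(q)$ lies inside one of the
much smaller circles. By (i), integrating first in $q$ gives
$(\ell\otimes\ell')\Lambda=0$, and integrating first in $p$ gives
$(\ell\otimes\ell')\Lambda^\tr=0$. Therefore
\[
\Lambda-\Lambda^\tr\in(V\otimes M+M\otimes V)\cap(K\otimes M+M\otimes K)
=(K\otimes V)\oplus(V\otimes K),
\]
where the equality follows on choosing a complement of $V\oplus K$ in $M$. Being
antisymmetric, $\Lambda-\Lambda^\tr$ equals $\Theta^\tr-\Theta$ with
$\Theta\in K\otimes V$.
\end{proof}

\begin{prop}\label{prop:constr}
There are $W^{(1)},W^{(2)},\ldots\in\cF$ such that
\begin{enumerate}
\item[(a)] $P^{(k)}\in H\otimes\cF$ for all $k\geq-1$;
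\item[(b)] $\omega_{g,n+1}(\cdot,J)\in V$ for $n\geq1$ and all regular $J$;
\item[(c)] for $g\geq1$, $\omega_{g,1}$ is holomorphic on $S$ and has zero
integrals over the $\sA_i$.
\end{enumerate}
\end{prop}
\begin{proof}
Property (b) holds for $\omega_{0,2}$. The two components of $P^{(-1)}_p$ are
\[
\sQ\,y(p)\frac{\nu(p)}{dx_p}\qquad\text{and}\qquad
y(p)\frac{B(p,t)-B(p,\sigma(t))}{dx_p\,dx_t}-\partial_t\frac{y(t)}{x_p-x_t}.
\]
Both are even in $p$, and both become holomorphic on $\cR$ when multiplied by
$dx_p/y(p)$. The second has no pole at $p=t$, hence none at $p=\sigma(t)$. So
(a) holds for $k=-1$.

Let $k\geq0$ and suppose that $W^{(j)}$ has been found for $j\leq k$, so that
(a) holds up to $P^{(k-1)}$. Set the higher $W^{(j)}$ to zero for the moment,
and put
\[
\lambda(p;J)=-\frac{dx_p}{2y(p)}\,P^{(k)}_p(J).
\]
Restoring $W^{(k+1)}$ adds $2y(p)W^{(k+1)}(p,J)$ to $P^{(k)}_p(J)$ and leaves
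the lower $P^{(j)}$ unchanged. We must therefore choose
$W^{(k+1)}(\cdot,J)\,dx$ in $\lambda(\cdot\,;J)+K$. For $J=\varnothing$ we take
$\pi\lambda$, defined with the $\sA_i$, which gives (c).

For $J=(q,J')$, fix a regular $J'$. We check the hypotheses of Lemma
\ref{lem:sym} for $\Lambda(p,q)=\lambda(p;q,J')\,dx_q$ and
$T'=T\cup J'\cup\sigma(J')$.

\emph{Hypothesis} (ii). Take the coefficient of $\hbar^{k-1}$ in \eqref{compat},
evaluated at $J'$. The terms containing $P^{(k)}$ are
\[
2y(p)P_q^{(k)}(p,J')-2y(q)P^{(k)}_p(q,J')
=\frac{4y(p)y(q)}{dx_p\,dx_q}\,(\Lambda-\Lambda^\tr).
\]
The term $P^{(-2)}=y^2$ has only an $n=0$ component, so $\widehat L$ kills it.
All other terms involve $P^{(j)}$ with $-1\leq j<k$. By (a) and Lemma
\ref{lem:spaces}(ii) they lie in $H\otimes\bC(\Sigma)+\bC(\Sigma)\otimes H$.
This is (ii).

\emph{Hypothesis} (i). In all terms of $P^{(k)}_p(q,J')\,dx_q$ but one, $q$
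occurs only as an argument of some $W_{h,m}$ with $m\geq2$, possibly
differentiated in another argument. These terms lie in $V$ by (b). The remaining
term is
\[
d_q\,\frac{W^{(k)}(p,J')-W^{(k)}(q,J')}{x_p-x_q}.
\]
It is exact, and it is holomorphic on $S$ unless $k=0$ and $J'=\varnothing$. In
that case $W_{\frac12,1}$ may have a simple pole at $a\in\tP_+$. We cancel the
resulting double pole of $\Lambda$ by adding a constant multiple of
$\frac{dx_p}{y(p)(x_p-x_a)}\frac{B(a,q)}{dx_a}\in K\otimes M$. This affects
neither (ii) nor the coset $\Lambda(\cdot,q)+K$.

The lemma gives a symmetric $\Lambda+\Theta$. It lies in $V$ as a differential
in $q$, hence also as a differential in $p$. Thus for generic $J$ the coset
$\lambda(\cdot\,;J)+K$ meets $V$, necessarily in one element, which we take as
$W^{(k+1)}(\cdot,J)\,dx$. The function $W^{(k+1)}(p,J)$ is symmetric in $J$
because $\lambda$ is, and symmetric in $p,q$ by the lemma. So it is symmetric.

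Finally, this element equals $\pi\lambda(\cdot\,;J)$ for any choice of
representatives. Near a given $J_0\in\Sigma^n$, choose them away from
$T\cup\sigma(J_0)$. The periods of $\lambda$ and its principal parts on $S$ are
then meromorphic in $J$ and holomorphic at regular $J$, and $\pi\lambda-\lambda$
depends linearly on these finitely many quantities. Hence $W^{(k+1)}\in\cF$, and
(a) and (b) extend to all regular $J$ by continuity.
\end{proof}

\subsection{Residues}\label{sec:res}

To obtain \textbf{L2} it remains to treat $\omega_{g,1}$. Let $\cE\subset\cF$ be
the subalgebra of those $F$ for which $(F(p,J)+F(\sigma(p),J))\,dx_p$ is exact
for all regular $J$. Such an $F(\cdot,J)\,dx$ has no residues on $\sigma(J)$,
because it is holomorphic on $J$. By (b), $W_{g,n}\in\cE$ for $n\geq2$. We shall
reach $n=1$ by expressing $\partial_\hbar W$ through these components.

Let $f$ be an odd meromorphic function, holomorphic on $\Sigma^\circ$, and let
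$\phi$ denote local primitives of $f\,dx$. For a family $F$ without residues on
the anti-diagonals, define
\[
(D_fF)(J)=\sum_{b\in\sigma(J)}\Res_{q=b}\ \phi(q)F(q,J)\,dx_q .
\]
This does not depend on the choice of $\phi$. It is meromorphic in $J$, and near
a regular $J$ it is an integral over fixed circles, so it is a family. The
operator $D_f$ is a derivation which kills one-point families, and
$D_fW_{0,2}=f$.

\begin{lem}\label{lem:D}
{\rm(i)} $D_f$ preserves $\cE$. {\rm(ii)} If $L_pF$ is even in $p$, then so is
$L_pD_fF$.
\end{lem}
\begin{proof}
(i) In $(D_fF)(p,J)\,dx_p$, the residues at $\sigma(J)$ have an exact even part,
by Fubini's theorem. For the residue at $q=\sigma(p)$, write the principal part
of $F(q,p,J)$ there as $\sum_{m\geq1}m!\,b_m(p)(x_q-x_p)^{-m-1}$. There is no
residue in $p$ either, which says that $c=\sum_m(-\partial)^{m-1}b_m$ has zero
derivative. (A constant of this kind appears in \cite[Lemma D.2]{CHS26}.) The
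residue in question is $-\sum_mb_m\partial^{m-1}f$. Up to the derivative of a
meromorphic function this is $-cf$, which is odd.

(ii) Take $(p,J)$ generic, and write $D_f$ as an integral of $\phi(q)\delta_q$
over fixed circles around $\sigma(p)$ and $\sigma(J)$. By \eqref{dv} and an
integration by parts,
\[
(L_pD_fF)(J)=\sum_{b\in\sigma(J)\cup\{\sigma(p)\}}\Res_{q=b}
\Big(\phi(q)\,(L_pF)(q,J)+f(q)\frac{F(p,J)-F(q,J)}{x_p-x_q}\Big)dx_q .
\]
The residues at $\sigma(J)$ are even in $p$, as $F(p,J)$ does not contribute to
them. At $q=\sigma(p)$ the function $(L_pF)(q,J)=(L_{\sigma(p)}F)(q,J)$ is
holomorphic. So that residue is $f(p)(F(p,J)-F(\sigma(p),J))$, which is even
too.
\end{proof}

\begin{prop}\label{prop:res}
For $g\geq1$, $\omega_{g,1}+\sigma^*\omega_{g,1}$ is exact and $\omega_{g,1}$ is
residue-free.
\end{prop}
\begin{proof}
Let $\cN$ be the space of $F\in\cF[[\hbar]]$ such that $\widehat L_pF$ is even
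in $p$. Since $P_p$ is even, \eqref{conj} shows that this is equivalent to
$L_p(Fe^W)$ being even. We claim that $\cN\subset\cE[[\hbar]]$.

The series $D_fW=f+O(\hbar)$ involves only the $W_{g,n}$ with $n\geq2$, so it
lies in $\cE[[\hbar]]$. By Lemma \ref{lem:D}, the operator
\[
F\longmapsto e^{-W}D_f(Fe^W)=D_fF+F\,D_fW
\]
preserves $\cN\cap\cE[[\hbar]]$. Applying such operators to $1$, we obtain
elements $f_1\cdots f_m+O(\hbar)$ of this intersection, for all odd functions
$f_1,\dots,f_m$ as above.

Now let $F=F^0+O(\hbar)$ belong to $\cN$. The coefficient of $\hbar^{-1}$ in
$\widehat L_pF$ is $2y(p)\delta_pF^0$, so each $F^0_n$ is odd in every variable.
Having no poles on the diagonals, it has none on the anti-diagonals. It is thus
a regular function on the affine variety $(\Sigma^\circ)^n$, and so a symmetric
tensor of odd functions. In other words, $F^0$ is a linear combination of
products $f_1\cdots f_m$. Hence $F=G+\hbar F'$ with $G\in\cN\cap\cE[[\hbar]]$
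and $F'\in\cN$. Iterating proves the claim.

Since $\widehat L_p\partial_\hbar W=\partial_\hbar P_p$ is even, the claim
applies to $\hbar^2\partial_\hbar W$ and gives $(2g-1)W_{g,1}\in\cE$. So for
$g\geq1$ the residues of $\omega_{g,1}$ at $a$ and $\sigma(a)$ always sum to
zero. All its poles lie in $\cR\cup\sigma(S)$, so all its residues vanish.
\end{proof}

\subsection{Pole structure}

\begin{lem}\label{lem:poles}
For $2g-2+n\geq0$, $\omega_{g,n+1}$ has no pole at $\sigma(o)$ or at an
ineffective ramification point.
\end{lem}
\begin{proof}
We use induction on $2g-2+n$. For $\sigma(o)$, write \textbf{L3} with the
original function $x$. Then $\Rec_{g,n+1}/\omega_{0,1}$ is holomorphic at $o$
and $\sigma(o)$. So $R_{g,n+1}$ is holomorphic at $o$ and, being odd, at
$\sigma(o)$. The same follows for $\omega_{g,n+1}$.

Let $r$ be ineffective. Translate $x$ so that $x=z^2$ in a local coordinate at
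$r$. For a set $I$ of variables, let $\ord_I$ be the order in $\epsilon$ of a
multidifferential after the substitution $z_i\mapsto\epsilon z_i$,
$dz_i\mapsto\epsilon\,dz_i$ for $i\in I$, the other variables being generic. We
prove that
\begin{equation}\label{ord}
\ord_I\omega_{g,n+1}\geq1\qquad\text{for all }I\neq\varnothing.
\end{equation}
The case $|I|=1$ is the assertion. Put
\[
N=\Rec_{g,n+1}(p;J)-\sum_{t\in J}d_t\big(Y(p,t)\,\omega_{g,n}(J)\big),\qquad
Y(p,t)=\Big(\frac1{x_p-x_t}-\frac1{x_p}\Big)\frac{dx_p^2}{dx_t}.
\]
Each of $\omega_{0,2}$, $\omega_{\frac12,1}$, $X$, $Y$ has $\ord_I\geq0$ for all
$I$, and $d$ and $\nabla$ do not lower the order. Nor does restriction to a
diagonal, because the local denominators are products of the homogeneous factors
$z_i$ and $z_i+z_j$, which do not vanish identically there. By induction,
$\ord_IN\geq0$ for all $I$. By (a), and because $1/x\in H$, we have a finite sum
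\[
\omega_{g,n+1}(p,J)+\frac{N}{2\omega_{0,1}(p)}=\sum_jw_j(p)\,c_j(J)
\]
with linearly independent $w_j\in K$.

Now use induction on $|I|$. By symmetry we may take $I=\{p\}\sqcup I'$. The
left-hand side has $\ord_{I'}\geq0$, hence so does each $c_j$. The $w_j$ are
holomorphic at $r$, so the right-hand side has $\ord_I\geq1$. So does
$N/\omega_{0,1}(p)$, because $\omega_{0,1}$ has at least a double pole at $r$.
This proves \eqref{ord}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(A)}]
The multidifferentials of Proposition \ref{prop:constr} satisfy \textbf{L3} by
(a). By (b) and (c), together with Proposition \ref{prop:res} and Lemma
\ref{lem:poles}, they satisfy \textbf{L2} and \textbf{L1}. Lemma \ref{lem:rec}
gives uniqueness and the recursion.
\end{proof}

\section{The \texorpdfstring{$\sQ$}{Q}-top quantum curve}\label{sec:top}

For completeness we recover \cite[Theorem 1.3]{Osu23}, which needs no
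admissibility. The $\sQ$-top recursion defines differentials $\varpi_{g,1}$ by
\eqref{RTR} with $n=0$ and $\sQ=1$, after deleting the term $\omega_{g-1,2}$
from \eqref{Rec}.

\begin{prop}
On any hyperelliptic refined spectral curve, the formal function
$\psi=\exp\sum_g\epsilon^{2g-1}\int\varpi_{g,1}$ satisfies
$\epsilon^2\partial^2\psi=Q\psi$ for some $Q\in\bC(x)[[\epsilon]]$.
\end{prop}
\begin{proof}
For $g\geq1$ define $\varpi_{g,1}$ instead as $\pi(-\Rec_{g,1}/2\omega_{0,1})$,
with the same term deleted. As $\Rec_{g,1}$ is unaffected by the change of $x$
in Section \ref{sec:prep}, the first paragraph of the proof of Lemma
\ref{lem:poles} shows that the poles of $\varpi_{g,1}$ lie in
$\cR\cup\sigma(\tP_+)$. Put $s=\sum_g\epsilon^{2g-1}\varpi_{g,1}/dx$. By
construction $Q=\epsilon^2(s^2+\partial s)$ is even, which gives the
differential equation. It also gives $s+\sigma^*s=-\partial\log(s-\sigma^*s)$,
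the generating series of \cite[Lemma 4.4]{Osu23}. So for $g\geq1$ the even part
of $\varpi_{g,1}$ is exact, and $\varpi_{g,1}$ is residue-free. The proof of
Lemma \ref{lem:rec} now shows that the two definitions agree.
\end{proof}

\appendix
\section{Necessity of Admissibility}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(B)}]
Suppose that \textbf{R1} fails at $r$. This obstruction is known from the
unrefined theory \cite{BBCCN18}. Choose an odd local coordinate with
$\omega_{0,1}=z^{2m}dz$, where $m\geq2$. The expression
\[
\Rec_{0,3}=-B(p,p_1)B(\sigma(p),p_2)-B(\sigma(p),p_1)B(p,p_2)
\]
is even in $p$. A solution $\omega_{0,3}$ would therefore be odd, would have no
anti-diagonal poles, and would have a Laurent expansion at $(r,r,r)$. Its
principal part in $z$ is that of $-\Rec_{0,3}/2\omega_{0,1}$. So the
coefficients of $z^{-2m}z_1^{-2}z_2^{-2}$ and $z^{-2}z_1^{-2m}z_2^{-2}$ are $-1$
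and $-(2m-1)$, which contradicts symmetry.

Suppose that \textbf{R1} holds everywhere and \textbf{R2} fails at $r$. With the
function $\tilde x$ of Section \ref{sec:prep} the curve is admissible, so it has
a solution $\tilde\omega_{\frac12,2}$. If the original curve had a solution
$\omega_{\frac12,2}$, then by \eqref{moebius}
\[
\tilde\omega_{\frac12,2}(p,t)-\omega_{\frac12,2}(p,t)
+\frac{\sQ\,\alpha(p)X(p,t)}{4\omega_{0,1}(p)}
\]
would be odd in $p$ and holomorphic at $p=r$. The symmetric bidifferential
$\tilde\omega_{\frac12,2}-\omega_{\frac12,2}$ would then be odd in $p$, hence in
$t$. But it would have a double pole at $p=r$ whose coefficient is a non-zero
multiple of the even differential $dx_t$, a contradiction.
\end{proof}

\end{document}
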